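\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Po}{Po}

\title{Compressing IP Forwarding Tables:\\Sharp Entropy Bounds for Prefix DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trie-folding compresses a forwarding table into a prefix DAG, which is searched like an ordinary prefix tree. For $n$ independent labels of entropy $H_0$ on $\delta$ next-hops, R\'etv\'ari \emph{et al.} bounded its expected size by $(6+2\lg\frac1{H_0}+2\lg\lg\delta)nH_0+o(n)$ bits. First, we improve this to $3nH_0+o(n)$ and show that the constant $3$ is optimal for every fixed label distribution. Then, we show that folding the table in separate pages of a suitable size gives $nH_0+o(n)$ bits. This meets the Shannon bound with fixed-width pointers and with the original lookup and update times. We also find the limits of plain trie-folding. It stays within a constant factor of the entropy down to the threshold $H_0=n^{-1/2}$, and it loses an unbounded factor, which we determine, on worst-case strings and tries. A static variant with variable-length pointers attains the entropy in these cases too.
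\end{abstract}

\section{Introduction}

A compressed data structure answers queries directly on a representation whose size is close to the entropy of the data. How close matters, since a constant factor can decide whether a table fits in fast memory. The structures known to come within a factor $1+o(1)$ of the entropy typically use bit-packed codes and auxiliary indexes. Structures that only follow pointers are easier to build in hardware, but their distance from the entropy is less well understood. We determine this distance for the prefix DAG, a pointer-based representation of the Forwarding Information Base (FIB) of an IP router.

\subsection{FIB Compression by Trie-folding}

R\'etv\'ari, Tapolcai, K\H{o}r\"osi, Majd\'an, and Heszberger \cite{src} obtain the prefix DAG by merging the identical sub-tries of a prefix tree below a level called the \emph{leaf-push barrier}. They analyze it on a complete trie of depth $W$, whose $n=2^W$ leaves carry independent labels of entropy $H_0$ from an alphabet of size $\delta=O(\polylog n)$. Lookup takes $O(W)$ time and update takes $O(W(1+1/H_0))$ time. Their main theorem \cite[Theorem~2]{src} bounds the expected size by\footnote{We write $\log$ for $\log_2$ and $\lg x$ for $\lceil\log x\rceil$.}
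\begin{equation}\label{eq:old}
\Big(6+2\lg\frac1{H_0}+2\lg\lg\delta\Big)nH_0+o(n)\quad\text{bits.}
\end{equation}
We know of no later improvement of this bound.

The factor in \eqref{eq:old} is unbounded, whereas the experiments in \cite{src} show a factor near $3$ over a wide range of entropies. This leaves three questions. What is the true factor? Can it be brought down to $1$ without giving up pointers? And what happens when the input is not random?

\subsection{Our Contributions}

We prove that the true factor oscillates with $W$ between $3/2$ and $3$, whatever the label distribution (Theorem~\ref{thm:three}). In particular, \eqref{eq:old} can be replaced by $3nH_0+o(n)$, and no choice of barrier gives a smaller constant.

The oscillation can be exploited. We cut the address space into pages whose size lies at the bottom of the oscillation, and fold each page separately. The resulting \emph{paged prefix DAG} takes $(1+o(1))nH_0$ bits (Theorem~\ref{thm:paged}), which is optimal among all lossless representations. It keeps fixed-width pointers and the time bounds of \cite{src}. Both upper bounds extend to the entropy rate of a stationary ergodic source.

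We then test the hypotheses. For very small entropy there is a threshold at $H_0=n^{-1/2}$: the factor of the prefix DAG is at most $6$ above it and of order $W$ below it (Theorem~\ref{thm:low}). For worst-case strings we determine the factor up to an additive absolute constant (Theorem~\ref{thm:worst}), and for tries of arbitrary shape up to a multiplicative constant (Theorem~\ref{thm:tries}). It is unbounded in both cases. A static \emph{chained prefix DAG}, built with known tree-covering techniques, restores the factor $1$ (Theorem~\ref{thm:chain}).

\subsection{Structure of the Paper}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:fold} analyzes plain trie-folding and Section~\ref{sec:attain} presents the two variants. Section~\ref{sec:num} compares the model with a published measurement, Section~\ref{sec:rel} discusses earlier work, and Section~\ref{sec:conc} lists what remains open. The longer proofs are in the Appendix.

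\section{Prefix DAGs and Space Bounds}\label{sec:model}

A FIB assigns one of $\delta\ge2$ labels to each of the $n=2^W$ addresses, so it is a string $S$ of length $n$. The \emph{blocks} of level $j$ are the $2^j$ aligned substrings of length $L_j=2^{W-j}$. The blocks of all levels form a complete binary tree. Turning each maximal constant block into a leaf gives the \emph{normalized} (leaf-pushed) trie $T$ of $S$. We write $\ell$ for its number of leaves.

\subsection{Memory Model}

We use the model of \cite[Section~4.2]{src}. Fix a barrier $0\le\lambda<W$. A node above level $\lambda$ holds a label and one pointer, to its two children, which are stored next to each other. Thus the $2^\lambda$ nodes of level $\lambda$ are all stored. Below level $\lambda$ equal blocks share a node, and constant blocks are represented by $\delta$ shared leaves. Interior nodes at or below level $\lambda$ hold two pointers.

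Let $N_j$ be the number of distinct non-constant blocks of level $j$, and let $N=\sum_{j>\lambda}N_j$. The prefix DAG $D_\lambda(S)$ then occupies
\begin{equation}\label{eq:size}
|D_\lambda(S)|=b\,(3\cdot2^\lambda-1+2N)+(2^\lambda-1+\delta)\lg\delta,
\qquad b=\lg(2^{\lambda+1}-1+N+\delta)
\end{equation}
bits. Here $b$ is the pointer width, and $\lambda\le b\le W+1$ when $\delta\le n$. Sizing pointers for the widest level only would shorten them by $O(\log(\delta W))$ bits, which affects none of our statements. The appendix of \cite{src} charges just one pointer per node on level $\lambda$, and our upper bounds hold all the more under that count.

For a normalized trie $T$ of any shape, $|D_\lambda(T)|$ is defined by the same charges per node. As in \cite{src}, we count live nodes only. The control FIB and the hash index used for updates are kept outside fast memory, and a hash operation takes unit time.

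\subsection{Entropy Bounds}

Let $p$ be a distribution on the labels with entropy $H_0>0$. The \emph{information} of a label $s$ is $\iota(s)=\log(1/p_s)$, and the information $I(X)$ of a block $X$ is the sum over its symbols. The numbers $2^{-I(X)}$ sum to $1$ over all strings of a given length, so
\begin{equation}\label{eq:kraft}
\text{each level has at most $2^t$ distinct blocks with $I(X)\le t$.}
\end{equation}
A random string is \emph{memoryless} if its symbols are independent with law $p$. More generally, it is \emph{admissible} if each symbol has law $p$ and $\E[\iota(S_a)\iota(S_{a'})]\le H_0^2$ for all positions $a\ne a'$. The \emph{empirical entropy} of a fixed string is the entropy of its symbol frequencies. The \emph{FIB entropy} \cite{src} of a normalized trie is $E(T)=2\ell+\ell H_T$, where $H_T$ is the entropy of its leaf-label frequencies.

Our error terms are expressed through
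\[
K=\log\frac{4\delta}{H_0},\qquad \eps=\Big(\frac KW\Big)^{1/3}.
\]
We say that $\eps$ is \emph{small} if it is below a suitable absolute constant. The constants in $O(\eps)$ are absolute as well. We have $\eps\to0$ whenever $\delta=n^{o(1)}$ and $H_0\ge n^{-o(1)}$.

From $H_0\le\log\delta\le4\sqrt\delta$ we get $H_0\le\log\delta\le2K$. Also $K\ge2$, so $\eps\ge W^{-1/3}$. If $\eps$ is small then $K\le\eps W/4$, and $\delta\le2^KH_0$ gives
\begin{equation}\label{eq:negl}
W^3\,\delta\,n\,2^{-\eps W/2}=O(\eps nH_0).
\end{equation}

\section{Memory Size Bounds for Trie-folding}\label{sec:fold}

\subsection{The Optimal Constant}

The proof of \eqref{eq:old} allows about $nH_0/W$ nodes on each of about $\log(\log\delta/H_0)$ levels below the barrier. The next lemma shows that these levels are almost empty, even taken together. Once the mean information of a block is slightly below a threshold $t$, few blocks exceed $t$, and by \eqref{eq:kraft} the others fold into few nodes.

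\begin{lemma}\label{lem:heavy}
Let $S$ be admissible and let $\eps$ be small. Suppose that $t\ge W/4$ and that level $\mu$ satisfies $L_\mu H_0\le(1-\eps)t$. Then the expected number of blocks with $I(X)>t$ on levels $\mu,\dots,W$, counted with multiplicity, is $O(\eps)(2^\mu+nH_0/W)$.
\end{lemma}

Define $\xi$ by $\xi2^\xi=nH_0$. The barrier used in \cite{src} is $\lfloor\xi\rfloor$. We round slightly differently.

\begin{theorem}\label{thm:three}
Let $\eps$ be small and put $\lambda^{\pm}=\lfloor\xi\pm4\eps\rfloor$. If $S$ is admissible, then
\[
\E|D_{\lambda^+}(S)|\le\big(3\cdot2^{\lambda^+-\xi}+O(\eps)\big)nH_0\le(3+O(\eps))\,nH_0 .
\]
If $S$ is memoryless, then also
\[
\E\min_\lambda|D_\lambda(S)|\ge\big(3\cdot2^{\lambda^--\xi}-O(\eps)\big)nH_0 .
\]
\end{theorem}

The two bounds agree unless $\xi$ is within $4\eps$ of an integer. The lower bound allows the barrier to be chosen after seeing $S$. Since $\lambda^+\ge\lfloor\xi\rfloor$, the update bound of \cite{src} continues to hold.

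\begin{corollary}\label{cor:three}
Let $S$ be memoryless and $\delta=O(\polylog n)$. With a suitable barrier, the expected size of the prefix DAG is at most $3nH_0+o(n)$, uniformly in $p$. For every fixed $p$, the limit points of $\E\min_\lambda|D_\lambda(S)|/(nH_0)$ as $W\to\infty$ form the interval $[3/2,3]$.
\end{corollary}

\begin{proof}
If $H_0\ge W^{-3}$, then $K=O(\log W)$ and $\eps H_0\le2\eps K=o(1)$, so Theorem~\ref{thm:three} applies. Otherwise take $\lambda=0$. Every non-constant block contains a symbol other than the most likely one, and $1-\max_sp_s\le H_0$. Hence $\E N\le WnH_0$, and the expected size is $O(n/W)$.

For fixed $p$ we have $\xi=W-\log(W/H_0)+o(1)$. As $\log W$ tends to infinity with vanishing increments, the fractional part of $\xi$ tends to any given $\theta\in(0,1)$ along a subsequence. There the ratio tends to $3\cdot2^{-\theta}$. Theorem~\ref{thm:three} excludes limit points outside $[3/2,3]$.
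\end{proof}

\subsection{Very Small Entropy}

When $H_0$ is polynomially small, an additive term $o(n)$ hides the whole structure, so we ask for the ratio itself. Put $u=1-\max_sp_s$ and $g_k(y)=\Pr(\Po(y)\ge k)/y$, where $\Po(y)$ is a Poisson variable of mean $y$.

\begin{theorem}\label{thm:low}
Let $S$ be memoryless, with $\delta=n^{o(1)}$ and $H_0=n^{-c+o(1)}$ for a constant $c$.
\begin{enumerate}
\item[(a)] If $0<c<1/2$, then $\E|D_0(S)|\le(6+o(1))nH_0$. If in addition $1/c$ is not an integer and the barrier satisfies $x=uL_\lambda=\Theta(1)$, then
\[
\frac{\E|D_\lambda(S)|}{nH_0}=\frac{1-c}{c}\Big(\frac3x+2\sum_{i\ge1}g_{\lfloor1/c\rfloor}(2^{-i}x)\Big)+o(1).
\]
\item[(b)] If $1/2<c<1$, then
\[
\frac{\E\min_\lambda|D_\lambda(S)|}{nH_0}=\Big(\frac{2(1-c)(2c-1)}{c}+o(1)\Big)W .
\]
\end{enumerate}
\end{theorem}

Below the threshold, a typical exceptional address is identified both by its first half and by its second half. It then owns a long path through the middle levels, which it cannot share with any other address.

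\subsection{Worst-case Inputs}

Similar private paths can be planted at constant entropy. For this reason Theorem~\ref{thm:three} does not hold for every individual string.

\begin{theorem}\label{thm:worst}
Fix $\delta$ and $0<H_0\le\log\delta$, and put
\[
\Lambda=\log\frac{\log\delta}{H_0},\qquad\kappa=K+\log K,\qquad
\Psi=\max_{0\le y\le\Lambda}y\Big(1-\frac y\kappa\Big).
\]
For all sufficiently large $W$, the maximum of $\min_\lambda|D_\lambda(S)|$ over strings of empirical entropy at most $H_0$ lies between $(2\Psi-C)nH_0$ and $(2\Psi+C)nH_0$, where $C$ is an absolute constant.
\end{theorem}

For fixed $\delta$ and $H_0\to0$, the worst-case factor is therefore $\frac12\log\frac1{H_0}+\frac12\log\log\frac1{H_0}+O(1)$. This is asymptotically a quarter of what \eqref{eq:old} gives for the average. For fixed $H_0$ and $\delta\to\infty$ it is $2\log\log\delta+O(1)$.

Bounds for complete tries also do not transfer to tries of arbitrary shape.

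\begin{theorem}\label{thm:tries}
Fix $\delta$ and let $\ell\le2^W$ be sufficiently large. The maximum of $\min_\lambda|D_\lambda(T)|$ over normalized tries with at most $\ell$ leaves and depth at most $W$ is
\[
\Theta\big(\ell\cdot\min\{W-\log\ell+1,\ \log\ell\}\big).
\]
\end{theorem}

All these tries have $E(T)=O(\ell)$. So trie-folding guarantees $O(\ell)$ bits only when $W=\log\ell+O(1)$.

\section{Attaining Entropy Bounds}\label{sec:attain}

Two losses make up the factor $3$. The first is the tree above the last layer of pointers, which costs a factor $3/2$. It disappears when the top levels are collapsed into an array, as the prototype in \cite{src} already does. The second is that a pointer has about $W$ bits, while the block it names may carry only $W/2$ bits of information. Block lengths are powers of two, so they cannot be tuned to the pointer. We tune the pointer to the block instead.

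\subsection{Construction and IP Lookup}

Let $\eps$ be small. Let $L$ be the largest power of two with $LH_0\le(1-\eps)^2W$, and set
\[
\lambda=W-\log L,\qquad w=\big\lceil LH_0/(1-\eps)^2\big\rceil .
\]
Then $W/2<w\le W$ and $1\le\log L\le K+\log W<w$. A \emph{page} is a block of length $2^w$. The \emph{paged prefix DAG} $P(S)$ has three parts:
\begin{itemize}
\item for each page, an array with one two-pointer node for each distinct non-constant block of level at least $\lambda$ in that page, and the base address of this array;
\item a root array with one pointer for each of the $2^\lambda$ blocks of level $\lambda$;
\item the labels of the nodes above level $\lambda$, in heap order and without pointers.
\end{itemize}
A pointer is either a label or an index into the array of its own page. A page has fewer than $2^w$ interior nodes and $\delta\le2^w$, so $w+1$ bits suffice for every pointer, whatever the content of the table.

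Lookup reads the labels along the top $\lambda$ levels. It then takes the page base from the first $W-w$ address bits and the root pointer from the first $\lambda$ bits. From there it follows one pointer per address bit, and it returns the last label found. This takes $O(W)$ time. For a static string the top labels are not needed, and lookup takes $O(\log L)=O(\log(W/H_0))$ time.

\subsection{Memory Size Bounds}

\begin{theorem}\label{thm:paged}
If $S$ is admissible and $\eps$ is small, then $\E|P(S)|\le(1+O(\eps))\,nH_0$.
\end{theorem}

\begin{proof}
The root array takes $(n/L)(w+1)=(1+O(\eps))nH_0$ bits. Since $2^\lambda=O(nH_0/W)$ and $\log\delta\le2\eps^3W$, the top labels take $O(\eps nH_0)$ bits. So do the at most $\sqrt n$ base addresses, by \eqref{eq:negl}.

Put $t=(1-\eps)w$. Then $t\ge W/4$ and $LH_0\le(1-\eps)t$. By Lemma~\ref{lem:heavy} with $\mu=\lambda$, blocks with $I(X)>t$ give rise to $O(\eps nH_0/W)$ nodes in expectation, over all pages. By \eqref{eq:kraft}, the other blocks give at most $W2^t$ nodes per page, and so at most $Wn2^{-\eps w}\le Wn2^{-\eps W/2}$ nodes in total. A node has $O(W)$ bits, and \eqref{eq:negl} completes the proof.
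\end{proof}

For $\delta=O(\polylog n)$ this gives $nH_0+o(n)$ bits, as in Corollary~\ref{cor:three}; when $H_0<W^{-3}$ we simply use $D_0(S)$. The constant $1$ is optimal. Any injective encoding becomes prefix-free when its length is prepended, so by the source coding theorem \cite{ct} a memoryless string needs $nH_0-O(W)$ bits on average.

Neither upper bound needs independent labels.

\begin{corollary}\label{cor:ext}
The upper bounds with factor $3+o(1)$ for the prefix DAG and $1+o(1)$ for the paged prefix DAG also hold:
\begin{enumerate}
\item[(a)] for every individual string, with $H_0$ its empirical entropy and $\eps\to0$, after a suitable affine permutation of the addresses;
\item[(b)] in expectation for every fixed stationary ergodic source, with $H_0$ replaced by its entropy rate $h>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take a uniformly random map $\pi(a)=\alpha a+\beta$ of $GF(2^W)$ with $\alpha\ne0$, as in universal hashing \cite{cw}. It sends two distinct addresses to a uniformly random pair of distinct addresses. The mean product of the two informations is thus
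\[
\frac{(nH_0)^2-\sum_a\iota(S_a)^2}{n(n-1)}\le H_0^2
\]
by Cauchy--Schwarz. Hence $S\circ\pi$ is admissible, and some $\pi$ does at least as well as the average.

(b) Fix a small constant in place of $\eps$, put $I(X)=\log(1/\Pr(X))$, and choose the parameters with $h$ in place of $H_0$. Then \eqref{eq:kraft} and \eqref{eq:negl} hold for large $W$, and only Lemma~\ref{lem:heavy} must be replaced. A level with $\delta^{L_j}\le2^t$ has at most $2^t$ distinct blocks in any case. There are $O(1)$ other levels $j\ge\mu$, each with $O(n/W)$ blocks. On these $L_j\to\infty$ and $L_jh\le(1-\eps)t$. The Shannon--McMillan theorem \cite{ct} says that $I(X)/L_j\to h$ in probability, so only $o(n/W)$ of these blocks have $I(X)>t$ in expectation. Finally let the constant tend to $0$ slowly.
\end{proof}

The permutation in (a) takes $O(W)$ bits and $O(W)$ time per lookup. It does not preserve prefixes, so it suits static tables and single-address updates.

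\subsection{Update}

\begin{lemma}
The prefix update operation of \cite{src} takes $O(W(1+1/H_0))$ time on $P(S)$.
\end{lemma}

\begin{proof}
For a prefix shorter than $\lambda$ we change one label in the top part. Any other prefix lies in a single sub-trie of level $\lambda$, which has fewer than $2L\le2W/H_0$ nodes. We release its references and fold it again from the control FIB, using a separate hash index for each page. The pointer width never has to change.
\end{proof}

\subsection{Arbitrary FIBs}\label{sec:chain}

The bad inputs of Section~\ref{sec:fold} contain long paths that look alike but lead to different sub-tries. To share such paths, we introduce a special label $\downarrow$ that tells the lookup to continue elsewhere.

Let $T$ be a normalized trie with $\ell\ge(4\delta+4)^8$ leaves, and put $B=\lfloor\log\ell/(8\log(4\delta+4))\rfloor$. Call a node \emph{large} if it has more than $B$ leaves below it. A large node is a \emph{fork}, a \emph{link}, or an \emph{end} if it has two, one, or no large children. Each link has a small side trie. Cut every maximal path of links into segments from the top, closing a segment as soon as its side tries have at least $B$ leaves.

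A \emph{piece} is either the sub-trie of an end, or a segment with its side tries. In the second case, the large node after the segment is replaced by a leaf labeled $\downarrow$. The \emph{chained prefix DAG} $C(T)$ has two parts:
\begin{itemize}
\item One prefix DAG into which all pieces are folded. The roots of the distinct pieces come first in its node array, in order of decreasing number of uses.
\item One record for each fork and each piece, in preorder. A piece record holds the index of the root of the piece. At a fork, the branch with fewer records is written first; the fork record says which branch this is and gives its length in bits. Each number is written in binary after a length field of $O(\log\log\ell)$ bits.
\end{itemize}
At a fork record, lookup consumes one address bit and either moves to the next record or skips the first branch. At a piece record, it walks the DAG to a leaf. It moves to the next record if the label is $\downarrow$, and returns the label otherwise. Every record consumes an address bit, so lookup takes $O(W)$ time, without rank or select operations.

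\begin{theorem}\label{thm:chain}
Let $S$ be any string, with empirical entropy $H_0$, whose normalized trie $T$ has $\ell\ge(4\delta+4)^8$ leaves. Then $\ell\le2\min\{E(T),nH_0\}$ and
\[
|C(T)|\le\min\{E(T),\,nH_0\}+O\Big(\frac{\ell\,\log\delta\,\log W}{\log\ell}\Big).
\]
\end{theorem}

If $\delta$ and $W$ are polylogarithmic in $\ell$, this is at most $E(T)+o(\ell)$. If $\delta=O(\polylog n)$, it is at most $(1+o(1))nH_0$ throughout the range $H_0\ge n^{-c}$, for any constant $c<1$.

The chained DAG is static. In fact, no representation of size $O(E(T))$ supports all prefix updates quickly. Take a complete trie with $\ell$ leaves, and give one leaf of each sibling pair a route with next-hop $2$. While the default route also has next-hop $2$, the normalized trie is a single leaf. Changing the default route to $1$ reveals $\ell/2$ arbitrary bits, and for some choice of them the update must write $\Omega(\ell)$ bits.

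\section{Numerical Evaluations}\label{sec:num}

We report no new experiments, but the memory model can be checked against a published one. Take uniform random bits with $W=17$ and $\lambda=11$, a setting measured in \cite[Fig.~7]{src}. The expected values of $N_{12},\dots,N_{16}$ are about $4096$, $2^{16}(1-e^{-1/8})\approx7700$, $254$, $14$, and $2$. Formula \eqref{eq:size} then gives $b=14$ and about $3.25n$ bits, which agrees with the plotted value.

For the parameters $\delta=28$ and $H_0=1.06$ of the FIB \texttt{access(d)} in \cite{src}, the leading coefficient in \eqref{eq:old} exceeds $10$, against $3$ and $1$ here. This compares asymptotic coefficients only, since our error term $\eps$ is not small at $W=32$.

\section{Related Works}\label{sec:rel}

The closest work is \cite{src}, whose level-by-level analysis first appeared in \cite{mem}. K\H{o}r\"osi \emph{et al.} \cite{icnp} later combined folding with level compression.

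For binary labels, a prefix DAG is essentially a quasi-reduced ordered binary decision diagram. Its size for uniform random bits, including the oscillation by a factor $2$, is known from Liaw and Lin \cite{ll}, Wegener \cite{weg}, and Gr\"opl \emph{et al.} \cite{gps}. Theorem~\ref{thm:three} extends that picture to non-uniform labels, where counting all possible blocks no longer suffices. Bollig and Wegener \cite{bw} study worst-case diagrams of functions with a given number of ones, a question related to the binary case of Theorem~\ref{thm:worst}. The Poisson sums in Theorem~\ref{thm:low} are those of classical trie analysis \cite{knuth}. Kieffer and coauthors \cite{mpm,kfy} reach the entropy by entropy-coding such diagrams, but their codes are decoded sequentially and offer no lookup.

The factor $1$ is well known for other data structures, both static \cite{fv} and dynamic \cite{grrv,bhklz}, and the latter support constant-time access to and replacement of a symbol. Giving typical blocks fixed-length names and treating the rest separately is standard in locally decodable compression \cite{vt}. What Theorem~\ref{thm:paged} adds is that folding itself attains the factor $1$, with one pointer width and no separate mechanism for atypical blocks.

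That sub-tree sharing can compress unbalanced trees poorly is known \cite{fss,ghjln}; Theorem~\ref{thm:tries} gives the dependence on the depth. The chained DAG takes its one-hole pieces from tree grammars \cite{ghjln,hls}, and its frequency-ordered names and their analysis from \cite{fv} and from hypersuccinct trees \cite{hyper}. The bound $E(T)+o(\ell)$ is also attained, with rank operations, by the XBW-b transform of \cite{src}.

\section{Conclusions}\label{sec:conc}

On memoryless strings of entropy $n^{-o(1)}$ or more, the optimal constant of trie-folding is $3$, and paging reduces it to $1$ with the same lookup and update bounds. The logarithmic terms of the earlier bound are needed only for adversarial inputs, or below the entropy threshold $n^{-1/2}$. We have not determined the transition at $H_0=n^{-1/2+o(1)}$ or the additive constant in Theorem~\ref{thm:worst}. How much paging saves on real routing tables remains to be measured.

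\begin{thebibliography}{99}\small
\bibitem{src} G.~R\'etv\'ari, J.~Tapolcai, A.~K\H{o}r\"osi, A.~Majd\'an, and Z.~Heszberger. Compressing IP forwarding tables: Towards entropy bounds and beyond. ACM SIGCOMM, 2013. We cite the revised report, arXiv:1402.1194, 2014.
\bibitem{mem} J.~Tapolcai, G.~R\'etv\'ari, and A.~K\H{o}r\"osi. Memory size bounds of prefix DAGs. arXiv:1305.5662, 2013.
\bibitem{icnp} A.~K\H{o}r\"osi, J.~Tapolcai, B.~Mih\'alka, G.~M\'esz\'aros, and G.~R\'etv\'ari. Compressing IP forwarding tables: Realizing information-theoretical space bounds and fast lookups simultaneously. IEEE ICNP, 2014.
\bibitem{ct} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, 1991.
\bibitem{cw} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{J. Comput. Syst. Sci.} 18, 1979.
\bibitem{ll} H.-T. Liaw and C.-S. Lin. On the OBDD-representation of general Boolean functions. \emph{IEEE Trans. Comput.} 41, 1992.
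\bibitem{weg} I.~Wegener. The size of reduced OBDD's and optimal read-once branching programs for almost all Boolean functions. \emph{IEEE Trans. Comput.} 43, 1994.
\bibitem{gps} C.~Gr\"opl, H.~J. Pr\"omel, and A.~Srivastav. Size and structure of random ordered binary decision diagrams. STACS, 1998.
\bibitem{bw} B.~Bollig and I.~Wegener. Asymptotically optimal bounds for OBDDs and the solution of some basic OBDD problems. ECCC TR99-048, 1999.
\bibitem{knuth} D.~E. Knuth. \emph{The Art of Computer Programming}, Vol.~3, 2nd ed., Section~6.3. Addison-Wesley, 1998.
\bibitem{mpm} J.~Kieffer, E.-h. Yang, G.~Nelson, and P.~Cosman. Universal lossless compression via multilevel pattern matching. \emph{IEEE Trans. Inf. Theory} 46, 2000.
\bibitem{kfy} J.~Kieffer, P.~Flajolet, and E.-h. Yang. Universal lossless data compression via binary decision diagrams. arXiv:1111.1432, 2011.
\bibitem{fv} P.~Ferragina and R.~Venturini. A simple storage scheme for strings achieving entropy bounds. \emph{Theor. Comput. Sci.} 372, 2007.
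\bibitem{grrv} R.~Grossi, R.~Raman, S.~S. Rao, and R.~Venturini. Dynamic compressed strings with random access. ICALP, 2013.
\bibitem{bhklz} G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li, and R.~Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. arXiv:2608.06066, 2026.
\bibitem{vt} S.~Vatedka and A.~Tchamkerten. Local decode and update for big data compression. arXiv:1909.06444, 2019.
\bibitem{fss} P.~Flajolet, P.~Sipala, and J.-M. Steyaert. Analytic variations on the common subexpression problem. ICALP, 1990.
\bibitem{ghjln} M.~Ganardi, D.~Hucke, A.~Je\.z, M.~Lohrey, and E.~Noeth. Constructing small tree grammars and small circuits for formulas. arXiv:1407.4286.
\bibitem{hls} D.~Hucke, M.~Lohrey, and L.~Seelbach Benkner. Entropy bounds for grammar-based tree compressors. arXiv:1901.03155, 2019.
\bibitem{hyper} J.~I. Munro, P.~K. Nicholson, L.~Seelbach Benkner, and S.~Wild. Hypersuccinct trees. arXiv:2104.13457, 2021.
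\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
We first show that $\sum_sp_s\iota(s)^2\le3KH_0$. Labels with $\iota(s)\le2K$ contribute at most $2KH_0$. As $x^22^{-x}$ decreases for $x\ge4$, the others contribute at most $\delta(2K)^22^{-2K}=K^22^{-K}H_0\le KH_0$. In an admissible string the covariances of the informations are non-positive, so a block $X$ of level $j$ has
\begin{equation}\label{eq:var}
\E I(X)=L_jH_0,\qquad \operatorname{Var}I(X)\le3KL_jH_0 .
\end{equation}
Call $X$ heavy if $I(X)>t$, and note that $K/t\le4\eps^3$. By Chebyshev's inequality, a block of level $\mu$ is heavy with probability at most $3Kt/(\eps t)^2\le12\eps$.

Call a symbol exceptional if its information exceeds $t/2$. The string has at most $n\delta2^{-W/8}$ exceptional symbols in expectation, and each lies in $W+1$ blocks. By \eqref{eq:negl}, these blocks number $O(\eps nH_0/W)$ in expectation.

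For $i\ge1$, let $q_i$ be the probability that a block $X$ of level $\mu+i$ is heavy and has no exceptional symbol. Its mean information is at most $2^{-i}t\le t/2$, so Chebyshev's inequality gives
\[
q_i\le\frac{3K2^{-i}t}{(t/2)^2}\le48\eps^32^{-i}.
\]
Such a block also satisfies
\[
\sum_{a\ne a'}\iota(X_a)\iota(X_{a'})=I(X)^2-\sum_a\iota(X_a)^2\ge I(X)\big(I(X)-t/2\big)>t^2/2 .
\]
The left side has expectation at most $(2^{-i}t)^2$, so Markov's inequality gives $q_i\le2\cdot4^{-i}$. Taking the geometric mean of the two bounds, $q_i\le10\eps^{3/2}2^{-3i/2}$. Therefore $\sum_{i\ge1}2^{\mu+i}q_i=O(\eps2^\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Since $H_0\le2K\le W$, we have $\xi\le W$, and then $\xi=W+\log H_0-\log\xi\ge W-K-\log W$. Thus $\xi=(1-O(\eps))W$. Also $2^{W-\xi}=\xi/H_0\ge\xi/(2K)$ is large, so both barriers are in range. For every level $j$,
\begin{equation}\label{eq:xi}
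L_jH_0=\xi\,2^{\xi-j},\qquad 2^j\xi=2^{j-\xi}nH_0 .
\end{equation}

\emph{Upper bound.} Take $\lambda=\lambda^+$, $\mu=\lambda+1$, and $t=(1-\eps)W$. By \eqref{eq:xi},
\[
L_\mu H_0\le W2^{-4\eps}\le(1-\eps)^2W=(1-\eps)t,
\]
and $2^\mu=O(nH_0/W)$. Lemma~\ref{lem:heavy}, \eqref{eq:kraft}, and \eqref{eq:negl} give
\[
\E N\le W2^t+O(\eps nH_0/W)=O(\eps nH_0/W).
\]
The labels take $O(K)(2^\lambda+\delta)=O(\eps nH_0)$ bits. By \eqref{eq:size} the expected size is at most $3\cdot2^\lambda(W+1)+O(\eps nH_0)$, and \eqref{eq:xi} turns this into the stated bound.

\emph{Lower bound.} Let $j=\lambda^-$. By \eqref{eq:xi}, the mean information of a block of level $j$ lies between $(1+2\eps)\xi$ and $4\xi$. By \eqref{eq:var}, the block has $I(X)>(1+\eps)\xi$ except with probability $12K/(\eps^2\xi)=O(\eps)$. Given such a content, another block of the level equals it with probability at most $2^j2^{-(1+\eps)\xi}\le2^{-\eps\xi}=O(\eps)$.

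Let $U$ count the non-constant blocks that occur exactly once on level $j$. By \eqref{eq:negl},
\[
\E U\ge(1-O(\eps))2^j-\delta=(1-O(\eps))2^j .
\]
A block containing one of these is itself non-constant and unique on its level, so $N_{j-i}\ge2^{-i}U$ for $0\le i\le j$.

If $\lambda\ge j$, the DAG has at least $3\cdot2^j-1\ge3U-1$ pointers. If $\lambda<j$, it has at least $2U$ pointers on level $j$ and $2^{-i}U$ on level $j-i$, again at least $3U-1$ in total. As $b\ge\log U$ and $U\le n$, every barrier gives size at least $3U\log U-W$. Jensen's inequality and \eqref{eq:xi} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Call a symbol rare if it differs from the most likely label, and put $m=un$. We have $u\le H_0$ and $u\log(1/u)\le H_0\le u\log(e\delta/u)$. Hence
\[
u=n^{-c+o(1)},\qquad m=n^{1-c+o(1)},\qquad nH_0=(c+o(1))mW .
\]
By Chernoff's bound there are more than $2m$ rare symbols with probability at most $e^{-m/3}$, and this event contributes $o(1)$ to the expected size. Otherwise $N\le2mW$, so $b\le(1-c+o(1))W$ whenever $2^\lambda=O(m)$. For such barriers the labels take $o(mW)$ bits.

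Fix $k\ge2$ and consider the level with block length $L$. Put $y=uL$, so that the level has $m/y$ blocks. The number of rare symbols in a block is within total variation distance $Lu^2$ of $\Po(y)$. The expected number of blocks with at least $k$ rare symbols is therefore
\begin{equation}\label{eq:po}
m\,\big(g_k(y)+O(u)\big).
\end{equation}
The error terms add up to $o(m)$ over all levels.

We claim that
\begin{equation}\label{eq:F}
F_k:=\sum_{y\in u2^{\mathbb Z}}g_k(y)\le 3/k .
\end{equation}
If $\Gamma$ is a sum of $k$ independent unit exponentials, then $\Pr(\Po(y)\ge k)=\Pr(\Gamma\le y)$. So $F_k\le\E[2/\Gamma]=2/(k-1)$, which suffices for $k\ge3$. For $k=2$ let $f(y)=1-(1+y)e^{-y}$. Since $\sum_yf(2y)/y=2F_2$,
\[
F_2=\sum_y\frac{f(2y)-f(y)}{y}\le\frac32\sum_y\big(e^{-y}-e^{-2y}\big)=\frac32 .
\]
The termwise inequality is equivalent to $(1-y/2)e^y\le1+y/2$, that is, to $\tanh(y/2)\le y/2$.

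\emph{Part (a).} Take $k=\lceil1/c\rceil-1\ge2$, so that $(1-c)/c\le k<1/c$. On one level, the number of distinct blocks with fewer than $k$ rare symbols is at most
\[
\min\{(\delta L)^{k-1},\,n/L\}\le(\delta n)^{1-1/k}=o(m/W).
\]
With \eqref{eq:po} and \eqref{eq:F} this gives $\E N\le(3/k+o(1))m$. Thus
\[
\E|D_0(S)|\le\big(6(1-c)/k+o(1)\big)mW\le(6+o(1))nH_0 .
\]

Now let $1/c$ be non-integral, so that $k=\lfloor1/c\rfloor$ and $c(k+1)>1$, and let $2^\lambda=m/x$. A given content with at least $k$ rare symbols has probability at most $u^k$. For fixed $i$, it is repeated on level $\lambda+i$ with probability $O(mu^k)=o(1)$. Hence $\E N_{\lambda+i}=m(g_k(2^{-i}x)+o(1))$. Since $g_k(y)\le y/2$, the levels with $i>i_0$ contribute $O(2^{-i_0}m)+o(m)$ in total. Therefore $\E N=m(\sum_{i\ge1}g_k(2^{-i}x)+o(1))$. As $b\ge\lambda=(1-c+o(1))W$, the formula follows from \eqref{eq:size}.

\emph{Part (b).} By \eqref{eq:po} and \eqref{eq:F}, there are $O(m)$ blocks with two or more rare symbols in expectation. On one level, the expected number of distinct blocks with exactly one rare symbol is at most $\min\{\delta L,m,n/L\}$. Summing over the levels gives
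\[
\E N\le m\big(\log(\delta n/m^2)+O(1)\big)=(2c-1+o(1))mW .
\]
This proves the upper bound, with $\lambda=0$.

For the lower bound, fix a small $\gamma>0$ and consider the levels $(1-c+\gamma)W\le j\le(c-\gamma)W$. On such a level, the expected number of pairs of rare symbols that share a block, or have the same offset within their blocks, is at most $m^2(2^{-j}+1/L_j)\le mn^{-\gamma+o(1)}$. So with probability $1-o(1)$ we have $N_j\ge(1-o(1))m$ on all these levels. A barrier $\lambda\ge(1-c+\gamma)W$ costs at least $2^\lambda$ bits, which is far more than $mW^2$. Every other barrier pays for $2N_j$ pointers on each of these levels, with $b\ge(1-c-o(1))W$. The size is then at least $(2(1-c)(2c-1-2\gamma)-o(1))mW^2$. Let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Note that $\Lambda+2\le K\le\kappa\le2K-1$ and $\Psi\le\min\{\Lambda,\kappa/4\}$. Let $\lambda=\lceil\log(nH_0/W)\rceil$. Blocks of level $\lambda+y$ have a length $L$ with
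\begin{equation}\label{eq:L}
2^{-y-1}W/H_0<L\le2^{-y}W/H_0 .
\end{equation}

\emph{Upper bound.} By \eqref{eq:size}, it suffices to show that $N\le(\Psi+O(1))nH_0/W$. A level with $y\ge\Lambda+1$ has at most $\delta^L\le\sqrt n$ distinct blocks, so we consider only $1\le y<\Lambda+1$. If $\kappa<28$, these levels have $O(2^\lambda)$ blocks and we are done. Assume $\kappa\ge28$.

Let $p$ be the empirical distribution of $S$, so that $I(S)\le nH_0$. On level $\lambda+y$ we tilt it with the exponent $\beta_y=1-y/\kappa>0$. Put $Z=\sum_sp_s^{\beta_y}$. If $\iota(s)\le\kappa$, convexity gives
\[
p_s^{\beta_y}=p_s2^{y\iota(s)/\kappa}\le p_s\big(1+2^y\iota(s)/\kappa\big).
\]
The other labels contribute at most $\delta2^{y-\kappa}=2^yH_0/(4K)\le2^yH_0/\kappa$. Hence $Z\le1+2^{y+1}H_0/\kappa$, and $Z^L\le2^{3W/\kappa}$ by \eqref{eq:L}.

Put $\tau=(1-4/\kappa)W$, and call a block of level $\lambda+y$ heavy if $\beta_yI(X)>\tau$. The numbers $2^{-\beta_yI(X)}$ sum to $Z^L$ over all strings of length $L$. So a level has at most $2^\tau Z^L\le n^{1-1/\kappa}$ distinct blocks that are not heavy.

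Let $X_1,X_2,\dots$ be the inclusion-minimal heavy blocks, with $X_i$ on level $\lambda+y_i$. They are disjoint. Every heavy block contains one of them, and $X_i$ lies in at most $y_i$ heavy blocks. The number of heavy blocks is therefore at most
\[
\sum_iy_i\le\sum_i y_i\beta_{y_i}\frac{I(X_i)}{\tau}\le\frac{(\Psi+1)\,nH_0}{(1-4/\kappa)W}=(\Psi+O(1))\frac{nH_0}{W}.
\]
Here we used that $y(1-y/\kappa)$ has slope at most $1$, and that $\Psi\le\kappa/4$.

\emph{Lower bound.} Let $y=\lfloor\min\{\Lambda,\kappa/2\}\rfloor-5$. If $\kappa<28$ or $y<1$, then $\Psi<7$ and there is nothing to prove. Otherwise put $z=\kappa-y-7\ge K/4$ and $r=\lceil W/z\rceil\le2W/z$. For level $\lambda+y$, \eqref{eq:L} and $2K\ge\log\delta$ give
\[
\frac Lr\ge\frac{2^{-y-4}K}{H_0}\ge2^{\Lambda-y-5}\ge1,
\qquad
\frac{(\delta-1)L}{r}\ge\frac{2^{-y-5}K\delta}{H_0}=2^z .
\]
Call one of the labels $0$. There are $\binom Lr(\delta-1)^r\ge2^{zr}\ge n$ strings of length $L$ with exactly $r$ non-zero symbols.

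Put $v=H_0/(\kappa+1)<2$ and $M=\lfloor vn/r\rfloor\le2^\lambda$. Choose $M$ distinct non-constant strings of this kind, write each at the start of its own block of level $\lambda$, and fill the rest of $S$ with zeros. At most a fraction $v$ of the symbols is non-zero, and $x\log(e\delta/x)$ increases on $(0,\delta]$. So the empirical entropy of $S$ is at most
\[
v\log(e\delta/v)=v\big(K-2+\log e+\log(\kappa+1)\big)\le v(\kappa+1)=H_0 .
\]

Each of the levels $\lambda+1,\dots,\lambda+y$ has at least $2M$ blocks, among them $M$ distinct non-constant ones. It thus holds at least $2M$ pointers, wherever the barrier is placed. The size is at least $2My\log M=(2yz/(\kappa+1)-o(1))nH_0$. Finally, $y$ is within $6$ of the maximizer $\min\{\Lambda,\kappa/2\}$ in the definition of $\Psi$, so
\[
\frac{yz}{\kappa+1}\ge y\Big(1-\frac y\kappa\Big)-\frac{8y}{\kappa}\ge\Psi-10 .\qedhere
\]
\end{proof}

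\begin{proof}[Proof of Theorem~\ref{thm:tries}]
Define $B$ and large nodes as in Section~\ref{sec:chain}; here $B=\Theta(\log\ell)$. There are at most $4^{i-1}$ proper binary trees with $i$ leaves. Hence the number of tries with at most $2B$ leaves on $\delta+1$ labels is at most
\begin{equation}\label{eq:small}
(4\delta+4)^{2B}\le\sqrt\ell .
\end{equation}
Level $j$ has at most $\min\{2^j,\ell/B\}$ large nodes, and none if $j>W-\log B$. So there are at most $(W-\log\ell+3)\ell/B$ large nodes, and also fewer than $\ell$. Each node of $D_0(T)$ takes $O(\log\ell)$ bits, which proves the upper bound.

For the lower bound, let $q$ be the power of two in $[\log\ell,2\log\ell)$. A \emph{tag} is a complete trie with $2q$ leaves in which every pair of sibling leaves is labeled $(1,2)$ or $(2,1)$. There are $2^q\ge\ell$ tags. Let $M$ be the largest power of two not exceeding $\ell/(4q)$, and let $y=\lfloor\min\{W-\log\ell,\log\ell\}\rfloor+1\le2q$.

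Replace each leaf of a complete trie with $M$ leaves by a left-going path of $y$ interior nodes. Give each path node a leaf as its right child, and end each path in a different tag. The resulting trie is normalized. It has $M(2q+y)\le\ell$ leaves and depth $\log M+y+\log(2q)\le W$. The $My$ path nodes have pairwise different sub-tries, so none are merged. Each holds a pointer of at least $\log M$ bits, and $My\log M=\Omega(\ell y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The ends have disjoint sub-tries, so there are at most $\ell/B$ ends, fewer forks, and at most $2\ell/B$ maximal paths of links. All segments but the last on each path carry at least $B$ leaves. Hence the number of records is $R\le5\ell/B$. Every piece has at most $2B$ leaves, so by \eqref{eq:small} the shared DAG takes $O(\sqrt\ell\log\ell)$ bits.

\emph{Fork records.} By induction from the bottom, every stored number is below $\ell^3$ and every record has $O(\log\ell)$ bits. A fork whose first branch has $k$ records thus takes $\log k+O(\log\log\ell)$ bits. At most $R/2^i$ forks have at least $2^i$ records in both branches, so the terms $\log k$ sum to $O(R)$. As $\log\ell\le W$, the fork records, record types, and length fields take $O(R\log W)$ bits altogether.

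\emph{Piece records.} The piece of index $r\ge1$ has relative frequency $f\le1/r$. For every sub-probability distribution $q$ on pieces, Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
\sum\log r\le\sum\log(1/f)\le\sum\log(1/q),
\end{equation}
where the sums run over all piece records. We obtain $q$ from either of two processes that grow a random trie in preorder. The cost of a random choice is the logarithm of its inverse probability.

In the first process, a fair coin decides whether a node is a leaf, and a leaf draws its label from the leaf-label frequencies of $T$. The choices that produce $T$ cost $2\ell-1+\ell H_T\le E(T)$ in total.

For the second process, consider a memoryless string whose law is the empirical distribution of $S$. The \emph{type} of a block is its label if it is constant, and $*$ otherwise. A node of type $*$ draws the pair of types of its children from their conditional law, which depends only on its level. The types of the children determine the type of the parent. So, given these types, the two child blocks are independent and each is conditioned only on its own type. The product of the probabilities of the choices that produce $T$ is therefore $\Pr(S)/\Pr(\text{the root has type }*)\ge2^{-nH_0}$, and their total cost is at most $nH_0$.

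In the second process, the two children of a node with a leaf child have different types. By left-right symmetry that choice costs at least $1$. There are at least $\ell/2$ such nodes, so $\ell\le2nH_0$. The inequality $\ell\le2E(T)$ is immediate.

Either process can produce a piece by the same choices that it makes there in $T$. It only has to be told the level of the root of the piece, and the preorder position of the leaf $\downarrow$, if any, which it leaves unexpanded. There are at most $4BW=O(W^2)$ such instructions. Let $q$ be the law of the output under a uniformly random instruction. For each piece record, $\log(1/q)$ is then at most $O(\log W)$ plus the cost of the choices made in that piece. No choice belongs to two pieces, so \eqref{eq:gibbs} gives
\[
\sum\log r\le\min\{E(T),nH_0\}+O(R\log W).
\]
An index $r$ takes at most $\log r+1$ bits and $R=O(\ell\log\delta/\log\ell)$, which proves the theorem.
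\end{proof}

\end{document}
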